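\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ch}{\mathcal{C}}
\newcommand{\Th}{\mathcal{T}}
\newcommand{\hEh}{\hat{\mathcal{E}}}
\newcommand{\hSh}{\hat{\mathcal{S}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\cosk}{\mathrm{cosk}}
\newcommand{\sk}{\mathrm{sk}}
\newcommand{\coker}{\operatorname{coker}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\begin{document}
\title{Kan Conditions in Profinite Homotopy Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the fibrations in Quick's model structure on simplicial profinite sets and show that this structure is proper. An object is fibrant if and only if its horn maps are soft; for metrizable objects this means that they are open surjections. A map is a fibration if and only if it satisfies the relative form of this condition and its monodromy is profinite. We also characterize the inverse limits of degreewise finite Kan complexes. Both descriptions extend to pro-$\Ch$ homotopy theory, including Morel's pro-$p$ theory.
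\end{abstract}
\maketitle

\section{Introduction}

Let $\hSh$ be the category of profinite spaces, that is, of simplicial profinite sets. Morel \cite{morel} gave it a model structure for pro-$p$ homotopy theory, and Quick gave it one that rigidifies the profinite completion of Artin and Mazur \cite{am}. Quick's theorem (\cite[Theorem 2.12]{quick}, with the generating sets corrected in \cite[Theorem 2.3]{quickG}) provides a left proper, fibrantly generated model structure. Its cofibrations are the monomorphisms, and its weak equivalences are detected by the profinite $\pi_0$ and $\pi_1$ and by cohomology with finite local coefficients. Quick later made a fibrant replacement explicit \cite{quickR}. Barnea, Harpaz and Horel \cite{bhh} identified the underlying $\infty$-category with that of pro-objects in $\pi$-finite spaces. Blom and Moerdijk \cite{bm} obtained the structures of Morel and Quick from one general construction.

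In these constructions the fibrations remain implicit. They are given by a lifting property against all trivial cofibrations, or as retracts of transfinite towers built from generators. For simplicial sets one recognizes a fibration by filling horns, and the question is what takes the place of this test in $\hSh$. It is known that the ordinary Kan condition is necessary but not sufficient.

In this paper we answer the question. A map of profinite sets is called \emph{soft} if it has the right lifting property with respect to closed embeddings of profinite sets. When its source is metrizable, this just says that it is an open surjection. Our main result, Theorem \ref{main}, sharpens Quick's theorem as follows. \emph{The model structure is proper. A profinite space $X$ is fibrant if and only if all horn maps $X_n\to\Hom(\Lambda^n_k,X)$ are soft. A map $X\to Y$ is a fibration if and only if its relative horn maps are soft and, for every $n\geq0$, the local system formed by $\pi_n$ of its fibres is, on each component, an inverse limit of finite local systems.} The condition on local systems is automatic when $Y$ is fibrant. One might hope to drop it altogether, but we show that it is needed for every $n$. We prove the theorem for any class of finite groups closed under subgroups, quotients and extensions, so it covers Morel's structure too.

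Two further results come out of the proof. First, a profinite space is an inverse limit of degreewise finite Kan complexes if and only if it satisfies the ordinary Kan condition and its simplicial homotopy sets are totally disconnected. Second, Quick's weak equivalences are forced: they are weak equivalences in every simplicial model structure on $\hSh$ whose cofibrations are the monomorphisms.

The closest earlier results that we know of are the following. Fibrant objects are limits of finite Kan complexes, see \cite[Lemma 4.5]{bmop}. Kaminski \cite[Theorem 3.19]{kaminski} proves that a groupoid in metrizable profinite sets with open source and target maps has a profinite homotopy type. Clausen \cite[\S3]{clausen} presents suitable connected condensed anima as limits of $\pi$-finite ones. Our Theorem \ref{comparison} is a strict and relative statement of this kind, with no truncation, countability, openness or connectedness hypothesis. Pullbacks in the $\infty$-category of profinite spaces are studied in \cite[Appendix E]{sag} and \cite{hss}, and right properness should be seen as a point-set counterpart of that theory. Kan conditions relative to a class of covers are familiar from geometric higher groupoids \cite{bg}. Soft maps are Shchepin's $0$-soft maps \cite{shchepin}, and our passage from metrizable to arbitrary spaces adapts the decomposition method of Kaplansky \cite{kaplansky} and Haydon \cite{haydon} to simplicial objects.

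We proceed as follows. After some lemmas on soft maps, we study limits of finite fibrations and deduce right properness. We then introduce monodromy and show that a Kan fibration with profinite monodromy has the same fibres, up to homotopy, as its fibrant replacement. This settles the case of metrizable fibrant objects, and the general theorem is reduced to that case. The last section contains the applications and the counterexamples.

\section{Fibrations of Profinite Spaces}

We write $\hEh$ for the category of profinite sets, viewed as constant profinite spaces, and $|X|$ for the simplicial set underlying $X\in\hSh$. The coequalizer of $d_0,d_1:X_1\to X_0$ in $\hEh$ is denoted by $\pi_0X$, and the fibres of $X\to\pi_0X$ are the \emph{components} of $X$. A component may contain many path components of $|X|$. The simplicial set $\hom(X,Y)$ has $n$-simplices $\Hom(X\times\Delta^n,Y)$. If $A$ is a finite simplicial set, then $X(A)=\Hom(A,X)$ is a profinite set, and $X^A$ is the profinite space with $n$-simplices $X(A\times\Delta^n)$. We use the homotopy theory of simplicial sets \cite{gj} freely.

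A simplicial set is \emph{lean} if it is degreewise finite and $m$-coskeletal for some $m$. By \cite[Proposition 7.4.1]{bhh}, $\hSh$ is the pro-category of lean simplicial sets. Thus every profinite space is a cofiltered limit of lean ones, and every lean $K$ is \emph{cocompact}: $\Hom(-,K)$ turns cofiltered limits into colimits.

Fix a nonempty class $\Ch$ of finite groups closed under isomorphisms, subgroups, quotients and extensions. Let $\Th$ be the category of lean Kan complexes whose homotopy groups in positive degrees, at all base points, lie in $\Ch$. By the long exact homotopy sequence, $\Th$ is closed under pullbacks along Kan fibrations and under $K\mapsto K^A$ for finite $A$. So the construction of Blom and Moerdijk applies and gives the following.

\begin{theorem}[{\cite[Theorem 1.1 and \S\S5--6]{bm}}]\label{bm}
There is a simplicial model structure on $\hSh$ in which $w$ is a weak equivalence if and only if $\hom(w,K)$ is one for every $K\in\Th$. Its fibrations and trivial fibrations are generated by the Kan fibrations and the trivial Kan fibrations between objects of $\Th$, respectively. It is Quick's structure if $\Ch$ consists of all finite groups, and Morel's if $\Ch$ consists of the finite $p$-groups.
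\end{theorem}

The words \emph{fibration} and \emph{weak equivalence}, applied to maps in $\hSh$, refer to this structure. By cocompactness, weak equivalences are closed under cofiltered limits. Finite sets belong to $\Th$, so weak equivalences induce isomorphisms on $\pi_0$. Hence every map of constant profinite spaces is a fibration.

We call $B$ \emph{weakly contractible} if $B\to\ast$ is a weak equivalence. For $G\in\Ch$ and abelian $N\in\Ch$, the spaces $BG$ and $K(N,n)$ belong to $\Th$. So if $B$ is weakly contractible, every map from $B$ to a profinite set is constant, every map $B\to BG$ is homotopic to a constant, and the continuous cohomology $H^n(B;N)$ vanishes for $n\geq1$.

\subsection{Soft maps and horn conditions}

For $f:X\to Y$ in $\hSh$ and an inclusion $j:A\subset B$ of finite simplicial sets, consider
\[
f(j):X(B)\to X(A)\times_{Y(A)}Y(B),\qquad f^j:X^B\to X^A\times_{Y^A}Y^B .
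\]
We call $f(j)$ a \emph{horn map} of $f$ if $j$ is $\Lambda^n_k\subset\Delta^n$ with $n\geq1$. If $j$ is $\partial\Delta^n\subset\Delta^n$ with $n\geq0$, we call it a \emph{boundary map} and write it as $b_n:X_n\to M_n(f)$.

\begin{defn}
A map in $\hEh$ is \emph{soft} if it has the right lifting property with respect to all monomorphisms in $\hEh$. A map in $\hSh$ is a \emph{Kan fibration}, an \emph{open Kan fibration} or a \emph{soft Kan fibration} if its horn maps are surjective, open and surjective, or soft, respectively. We define (open, soft) \emph{Kan complexes} by applying this to $X\to\ast$.
\end{defn}

So $f$ is a Kan fibration exactly when $|f|$ is one. Surjections, open surjections and soft maps in $\hEh$ are each closed under composition, base change and retracts. Soft maps are also closed under products and limits of towers. Part 1) of the next lemma is a standard form of Michael's zero-dimensional selection theorem \cite{michael}.

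\begin{lemma}\label{soft}
Let $p:A\to B$ be a map in $\hEh$.\\
1) If $p$ is soft, it is an open surjection. The converse holds if $A$ is metrizable.\\
2) If $p$ is surjective, it is a cofiltered limit of soft maps $A_j\to B$.\\
3) The map $p$ is open if its precomposition with some surjection is open, or if its base change along some surjection is open.
\end{lemma}
\begin{proof}
A map from a closed subset of a profinite set to a nonempty finite set extends to the whole set. Hence surjections of finite sets are soft.

1) Embed $A$ in $B\times\{0,1\}^I$ over $B$. If $p$ is soft, it is a retract of the projection, and so it is an open surjection. Conversely, let $p$ be an open surjection and let $A$ be the limit of a sequence of finite sets $A_k$ with $A_0=\ast$. The image $D_k$ of $A$ in $B\times A_k$ is open and closed. Thus $D_{k+1}$ is an open and closed subset of $D_k\times A_{k+1}$ that surjects onto $D_k$. This makes $D_{k+1}\to D_k$ a base change of a surjection of finite sets. Since $D_0=B$ and $A=\lim D_k$, the map $p$ is soft.

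2) Write $p$ as a cofiltered limit of surjections of finite sets $A'_j\to B_j$ and put $A_j=B\times_{B_j}A'_j$.

3) The first case is immediate. The second holds because surjections of compact Hausdorff spaces are quotient maps.
\end{proof}

\begin{lemma}\label{leibniz}
Let $f:X\to Y$ be a map in $\hSh$.\\
1) It has the right lifting property with respect to all monomorphisms if and only if its boundary maps are soft.\\
2) If $f$ is a Kan fibration, so is $f^j$ for each inclusion $j$ of finite simplicial sets. The same holds for open and for soft Kan fibrations.\\
3) A soft Kan fibration has the right lifting property with respect to the inclusion $(A\times\Delta^1)\cup(B\times\{0\})\subset B\times\Delta^1$ for every monomorphism $A\subset B$ in $\hSh$.
\end{lemma}
\begin{proof}
1) A lifting problem for $b_n$ against $S\subset T$ is a lifting problem for $f$ against $(S\times\Delta^n)\cup(T\times\partial\Delta^n)\subset T\times\Delta^n$. Conversely, given a lifting problem against $A\subset B$, construct the lift degree by degree. In degree $n$ it is prescribed on the closed subset $A_n\cup\bigcup_is_i(B_{n-1})$ of $B_n$. As for simplicial sets, the prescriptions agree on overlaps, and they are continuous on each of the finitely many closed pieces. Softness of $b_n$ extends the lift to $B_n$.

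2), 3) An anodyne inclusion $j'$ of finite simplicial sets is a retract of a finite composite of pushouts of horn inclusions. So $f(j')$ is surjective, open surjective or soft whenever all horn maps of $f$ are. The horn maps of $f^j$ have this form. So do its boundary maps when $j$ is $\{0\}\subset\Delta^1$, and then 3) follows from 1).
\end{proof}

By 1), the generating trivial fibrations lift against monomorphisms, so monomorphisms are cofibrations. For the converse, let $E(m)$ be the lean simplicial set representing $B\mapsto\Hom_{\hEh}(B_m,\{0,1\})$. The map $E(m)\to\ast$ lifts against $A\to B$ exactly when $A_m\to B_m$ is injective. Hence it is a generating trivial fibration, and \emph{the cofibrations are the monomorphisms}. Since the model structure is simplicial, it follows that \emph{every fibration is a soft Kan fibration}.

We will often use the following path space. Given $i:X\to Z$ and $q:Z\to Y$ with $f=qi$, put
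\begin{equation}\label{path}
P=X\times_Z\bigl(Z^{\Delta^1}\times_{Y^{\Delta^1}}Y\bigr),\qquad g=\mathrm{ev}_1:P\to Z,
\end{equation}
where the outer fibre product uses $\mathrm{ev}_0$. The constant paths make $X$ a deformation retract of $P$ over $Y$, and $g$ restricts to $i$. The map $g$ is the composite $P\to X\times_YZ\to Z$ of a base change of $q^{\partial\Delta^1\subset\Delta^1}$ and a base change of $f$. So it is an (open, soft) Kan fibration if $f$ and $q$ are. In that case the maps $|X_y|\to|Z_y|$ of fibres over all $y\in Y_0$ are weak equivalences if and only if the boundary maps of $g$ are surjective.

\begin{lemma}\label{retract}
1) If $i$ is a monomorphism, $q$ is a fibration and the boundary maps of $g$ are soft, then $f$ is a fibration.\\
2) A soft Kan fibration $f:X\to Y$ between fibrant objects is a fibration.
\end{lemma}
\begin{proof}
1) By Lemma \ref{leibniz}, the inclusion $X\to P$ extends to a section $Z\to P$ of $g$. Composing with $P\to X$ makes $f$ a retract of $q$.

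2) The map $\mathrm{ev}_1:P'=X\times_YY^{\Delta^1}\to Y$ is a fibration, because $X$ and $Y$ are fibrant. By Lemma \ref{leibniz}, the evaluation $P'\times\Delta^1\to Y$ lifts to a homotopy $P'\times\Delta^1\to X$ that starts with the projection and is constant on $X$. Its end is a retraction $P'\to X$ over $Y$.
\end{proof}

\subsection{Limits of finite fibrations}

\begin{defn}
A map $X\to Y$ in $\hSh$ is \emph{basic} if it is a base change of a Kan fibration between objects of $\Th$. It is \emph{pro-basic} if it is a cofiltered limit in $\hSh/Y$ of basic maps.
\end{defn}

\begin{lemma}\label{depprod}
Let $K\to L$ be a Kan fibration between objects of $\Th$ and let $T\in\Th$. There is a Kan fibration $H\to L$ with $H\in\Th$ and a natural bijection
\[
\Hom_L(A,H)\cong\Hom(A\times_LK,T),\qquad A\in\hSh/L.
\]
\end{lemma}
\begin{proof}
Let $H$ represent the right hand side on simplicial sets over $L$. Base change along a Kan fibration preserves anodyne maps, so $H\to L$ is a Kan fibration. Choose $m$ such that $L$ and $T$ are $m$-coskeletal. A map $A\to L$ together with a map $A\times_LK\to T$ involves only the $m$-truncation of $A$, and there are finitely many such pairs for $A=\Delta^n$. So $H$ is lean. Its fibre over a vertex $l$ is $\hom(K_l,T)=T^{\sk_mK_l}\in\Th$, whence $H\in\Th$. The bijection passes from lean $A$ to all profinite spaces by cocompactness.
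\end{proof}

\begin{prop}\label{probasic}
1) Pro-basic maps are closed under composition and base change, and under cofiltered limits and retracts over a fixed base.\\
2) Every fibration is pro-basic.\\
3) The base change of a weak equivalence along a pro-basic map is a weak equivalence.
\end{prop}
\begin{proof}
1) Base change is clear. Basic maps to $Y$ are cocompact in $\hSh/Y$, so their pro-category embeds fully in $\hSh/Y$, preserving cofiltered limits. This gives closure under cofiltered limits and retracts.

Next consider basic maps $X=Y\times_LK\to Y$ and $X\times_{L'}K'\to X$. By Lemma \ref{depprod} with $T=L'$, the map $X\to L'$ corresponds to a map $Y\to H$. The composite of the two basic maps is then the base change of $(H\times_LK)\times_{L'}K'\to H$, so it is basic. If $X=\lim X_j$ is only pro-basic over $Y$, then $X\to L'$ factors through some $X_j$, and $X\times_{L'}K'=\lim X_j\times_{L'}K'$ is pro-basic over $Y$. One more limit gives closure under composition.

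2) A fibration is a retract, over its base, of the limit of a tower of base changes of products of generating fibrations. Apply 1).

3) Weak equivalences are closed under cofiltered limits, so we may assume that the map is basic, say $Y\times_LK\to Y$. For $T\in\Th$, Lemma \ref{depprod} identifies $\hom(Y\times_LK,T)$ with a fibre of the Kan fibration $\hom(Y,H)\to\hom(Y,L)$. A weak equivalence $Y'\to Y$ induces weak equivalences on its total space and base, and hence on this fibre.
\end{proof}

The next lemma is a form of descent for hypercovers of profinite sets; compare \cite[Theorem 3.2]{scholze}. For $g:X\to Z$, put $W^n=\cosk_nX\times_{\cosk_nZ}Z$ and $W^{-1}=Z$. Then $X=\lim W^n$, the map $X\to W^n$ is bijective in degrees $\leq n$, and $W^n_{n+1}=M_{n+1}(g)$. The boundary maps of $W^n\to Z$ are those of $g$ in degrees $\leq n$ and are bijective in higher degrees.

\begin{lemma}\label{descent}
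If the boundary maps $b_0,\dots,b_n$ of $g$ are surjective, then $W^n\to Z$ is a pro-basic weak equivalence. If all boundary maps of $g$ are surjective, then $g$ is a pro-basic weak equivalence.
\end{lemma}
\begin{proof}
It suffices to treat $W^m\to W^{m-1}$ when $b_m$ is surjective. By Lemma \ref{soft}, $b_m$ is a cofiltered limit of soft maps $A_j\to M_m(g)$. In the $m$-truncation of $X$ replace $X_m$ by $A_j$, defining degeneracies through $X_m\to A_j$ and faces through $A_j\to M_m(g)$. Let $W_j$ be the coskeleton of the result relative to $Z$. The boundary map of $W_j\to W^{m-1}$ is $A_j\to M_m(g)$ in degree $m$, and is bijective in every other degree. So $W_j\to W^{m-1}$ is a trivial fibration by Lemma \ref{leibniz}. Now use $W^m=\lim W_j$ and Proposition \ref{probasic}.
\end{proof}

\subsection{Local systems and monodromy}

A \emph{local system} on $B\in\hSh$ is a compact Hausdorff space $M$ over $B_0$ with a continuous transport map $M\times_{B_0}B_1\to M$ that makes the fibres into a functor on the fundamental groupoid of $|B|$. Morphisms are continuous maps over $B_0$ commuting with transport. Bijective morphisms are isomorphisms. The system is \emph{constant} if it is isomorphic to $B_0\times S$ with trivial transport. It is \emph{finite} if it is associated with a map $B\to BG$, for some $G\in\Ch$, and a finite $G$-set.

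Let $f:X\to Y$ be a Kan fibration. We put
\[
\pi_0(f)=\coprod_{y\in Y_0}\pi_0|X_y|,\qquad
\pi_n(f)=\coprod_{x\in X_0}\pi_n(|X_{f(x)}|,x)\quad(n\geq1).
\]
These sets are quotients of closed subsets of $X_n$, and we give them the quotient topology. In each case the equivalence relation is the image of a closed subset of $X_{n+1}$, so they are compact Hausdorff. The usual transport makes $\pi_0(f)$ a local system on $Y$ and $\pi_n(f)$ a local system of groups on $X$.

To see that transport is continuous, note that it is computed by solving finitely many extension problems for finite simplicial sets, and that the result does not depend on the solutions chosen. Its graph is therefore a continuous image of a closed subset of a finite product of the spaces $X_m$ and $Y_m$. A map of compact Hausdorff spaces with closed graph is continuous. This \emph{closed graph argument} applies equally to the group laws and to the maps and actions in long exact homotopy sequences.

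The systems $\pi_n(f)$ are compatible with base change. Taking $Y=\ast$, we obtain compact Hausdorff topologies on the homotopy sets of any Kan complex in $\hSh$.

\begin{defn}
A local system on $B$ is \emph{tame} if its restriction to each component of $B$ is a cofiltered limit of finite local systems. A Kan complex $X\in\hSh$ is \emph{of type $\Ch$} if $\pi_0|X|$ is totally disconnected and all $\pi_n(|X|,x)$, $n\geq1$, are pro-$\Ch$ groups. A Kan fibration $f$ is \emph{tame} if its fibres are of type $\Ch$ and $\pi_n(f)$ is tame for every $n\geq0$.
\end{defn}

Tameness of local systems and of Kan fibrations is preserved by base change.

\begin{lemma}\label{systems}
1) If $B$ is weakly contractible, every tame local system on $B$ is constant, and every morphism between constant systems with profinite fibres is induced by a map of the fibres.\\
2) Suppose that $G\in\Ch$ acts on a local system $M$, simply transitively on every fibre. Then $M\times_GS$ is finite for each finite $G$-set $S$.\\
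3) If $B$ is a Kan complex of type $\Ch$, every local system on $B$ with totally disconnected fibres is tame.
\end{lemma}
\begin{proof}
1) The statement on morphisms holds because maps from $B$ to profinite sets are constant. Finite systems are constant because maps $B\to BG$ are homotopic to constants. Now pass to the limit.

2) The map $M\to M/G=B_0$ is a finite covering of a profinite set, so it has a continuous section. Comparing the section with its transport gives a continuous cocycle $B_1\to G$, that is, a map $B\to BG$ classifying $M$.

3) Here $\pi_0B=\pi_0|B|$, so we may assume that $|B|$ is connected. Choose $b\in B_0$ and put $G=\pi_1(|B|,b)$. Homotopy classes of edges starting at $b$ form a local system $Q$ on which $G$ acts, simply transitively on fibres. Transport gives an isomorphism $Q\times_GM_b\cong M$. The profinite $G$-set $M_b$ is a cofiltered limit of finite $G$-sets. Each of these is acted on through some $G/U\in\Ch$, and 2) applies to $Q/U$.
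\end{proof}

\begin{lemma}\label{tame}
1) Pro-basic maps are tame Kan fibrations.\\
2) If $Y$ is a Kan complex of type $\Ch$, every Kan fibration $f:X\to Y$ with fibres of type $\Ch$ is tame.\\
3) If $X$ is an open Kan complex, then $\pi_0|X|$ and all $\pi_n(|X|,x)$ are profinite.
\end{lemma}
\begin{proof}
1) For a Kan fibration between objects of $\Th$, the fibres lie in $\Th$ and the systems $\pi_n$ are finite on each component. The same then holds for basic maps. Let $f=\lim f_j$ with $f_j$ basic. Cofiltered limits of nonempty compact Hausdorff spaces are nonempty. Applied to sets of horn fillers, this shows that $f$ is a Kan fibration. Applied to sets of representatives and of homotopies, it shows that $\pi_n(f)$ is the limit of the pullbacks of the $\pi_n(f_j)$.

2) The fibres of $\pi_0|X|\to\pi_0|Y|$ are orbit spaces of profinite sets under profinite groups. So $\pi_0|X|$ is totally disconnected. By the long exact sequence, $X$ is of type $\Ch$. Apply Lemma \ref{systems} to $X$ and $Y$.

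3) The saturation of an open set $U\subset X_0$ is the open set $d_0(d_1^{-1}U)$. So $X_0\to\pi_0|X|$ is open as well as closed, and $\pi_0|X|$ has a basis of open and closed sets. The group $\pi_n(|X|,x)$ is the set of path components of a fibre of $X^{\Delta^n}\to X^{\partial\Delta^n}$, and this fibre is an open Kan complex by Lemma \ref{leibniz}.
\end{proof}

\subsection{Comparison with the fibrant replacement}

A weak equivalence in $\hSh$ need not be a weak equivalence of underlying simplicial sets. The following proposition shows that it is one in the presence of tameness.

\begin{prop}\label{key}
Let $i:X\to Z$ be a weak equivalence, and let $q:Z\to Y$ and $f=qi$ be tame Kan fibrations. Then $|X_y|\to|Z_y|$ is a weak equivalence for every $y\in Y_0$.
\end{prop}
\begin{proof}
Replace $X$ by the path space $P$ of (\ref{path}). This does not change $\pi_0(f)$, and it replaces the other $\pi_n(f)$ by their pullbacks. So we may assume that $i=g$ is a Kan fibration. We have to show that the fibres of $|g|$ are contractible.

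\emph{Step 1: the map $\pi_0|X_y|\to\pi_0|Z_y|$ is bijective.} Factor $y:\ast\to Y$ as a weak equivalence followed by a fibration, and take the base change along this fibration. By Proposition \ref{probasic} the hypotheses are preserved. So for this step we may assume that $Y$ is weakly contractible. Then $\pi_0(f)=Y_0\times S$ with $S=\pi_0|X_y|$. A map from $X$ to a finite set is the same as a continuous transport-invariant function on $Y_0\times S$, and thus the same as a continuous function on $S$. Hence $S=\pi_0X$. Likewise $\pi_0|Z_y|=\pi_0Z$, and $\pi_0X\cong\pi_0Z$. In particular, the fibres of $g$ are nonempty.

\emph{Step 2: removing the monodromy.} Fix $z\in Z_0$. Factor $z:\ast\to Z$ as a weak equivalence followed by a fibration $\tilde Z\to Z$, and let $\tilde g:\tilde X\to\tilde Z$ be the base change of $g$. Both $\tilde Z$ and $\tilde X$ are weakly contractible, by Proposition \ref{probasic}. It suffices to prove that the fibres of $|\tilde g|$ are contractible.

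Let $n\geq1$. By Lemma \ref{systems}, the pullback of $\pi_n(f)$ to $\tilde X$ and that of $\pi_n(q)$ to $\tilde Z$ are constant systems of groups. Their fibres are pro-$\Ch$ groups $G_n$ and $G'_n$, and $g$ induces a single continuous homomorphism $\alpha_n:G_n\to G'_n$. Let $x\in\tilde X_0$ lie over $y\in Y_0$, and let $F$ be the fibre of $|\tilde g|$ through $x$. The fibration $|X_y|\to|Z_y|$ gives exact sequences
\begin{equation}\label{les}
G_{n+1}\xrightarrow{\alpha_{n+1}}G'_{n+1}\longrightarrow\pi_n(F,x)\longrightarrow G_n\xrightarrow{\alpha_n}G'_n .
\end{equation}
As $x$ varies, the maps in (\ref{les}) are morphisms of local systems on $\tilde X$.

\emph{Step 3: the fibres are connected.} The group $G'_1$ acts continuously on $\pi_0(\tilde g)$, commuting with transport. By Step 1 it acts transitively on each $\pi_0F$. The stabilizer of every point is the same closed subgroup $\alpha_1(G_1)$, which is therefore normal. Let $U$ be an open normal subgroup of $G'_1$ containing it. Then $G'_1/U$ acts simply transitively on the fibres of $\pi_0(\tilde g)/U$. By Lemma \ref{systems} this system is constant. We obtain a continuous surjection
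\[
\tilde X_0\to\pi_0(\tilde g)/U\cong\tilde Z_0\times G'_1/U\to G'_1/U
\]
that is constant along edges. As $\tilde X$ is weakly contractible, $U=G'_1$. Hence $\alpha_1$ is surjective and each $F$ is connected.

\emph{Step 4: a finite quotient of the first homotopy group.} Suppose that all fibres are $(n-1)$-connected, where $n\geq1$, and that some $\pi_n(F,x)$ is nontrivial. By (\ref{les}), either $\pi_n(\tilde g)$ surjects onto the constant system with fibre $\ker\alpha_n\neq1$, or it is isomorphic to the constant system with fibre $\coker\alpha_{n+1}\neq1$. In both cases we find a nontrivial group $N\in\Ch$ and a continuous, transport-invariant map
\[
\phi:\pi_n(\tilde g)\to N
\]
that is a surjective homomorphism on each fibre. The group $N$ is abelian. For $n=1$ this holds because transport along a loop in $F$ is conjugation.

\emph{Step 5: the obstruction cocycle.} The boundary maps $b_0,\dots,b_n$ of $\tilde g$ are surjective. Let $W=W^n$ be the $n$th relative coskeleton of $\tilde g$, with its map $h:\tilde X\to W$. By Lemma \ref{descent}, $W$ is weakly contractible. Moreover, $|W|\to|\tilde Z|$ is a trivial Kan fibration.

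An element $w\in W_{n+1}$ is a compatible pair of maps $a:\partial\Delta^{n+1}\to\tilde X$ and $\sigma:\Delta^{n+1}\to\tilde Z$. It defines a class
\[
[w]\in\pi_{n+1}(|h|,x)\cong\pi_{n+1}(|\tilde g|,x)\cong\pi_n(F,x),\qquad x=a(0).
\]
To compute it, contract $\sigma$ to its initial vertex and lift this homotopy to $a$, keeping $x$ fixed. Then deform the resulting map $\partial\Delta^{n+1}\to F$, again keeping $x$ fixed, until it is constant on $\Lambda^{n+1}_0$. By the closed graph argument, $w\mapsto[w]$ is continuous. Every element of $\pi_n(\tilde g)$ occurs, with $\sigma$ constant, and $[w]$ is trivial if $w$ comes from $\tilde X_{n+1}$. Thus $c(w)=\phi[w]$ is a nonzero continuous cochain on $W$ with $h^*c=0$.

We claim that $c$ is a cocycle. The map $|h|$ is $n$-connected. By the relative Hurewicz theorem \cite[Theorem 7.5.4]{spanier}, $H_{n+1}(|h|;\Z)$ is the direct sum, over the path components of $|\tilde X|$, of the quotients of $\pi_{n+1}(|h|,x)$ by the action of $\pi_1(|\tilde X|,x)$. So $\phi$ induces a homomorphism $H_{n+1}(|h|;\Z)\to N$, and $c(w)$ is its value on the relative cycle defined by $w$. For $v\in W_{n+2}$, the alternating sum of the relative cycles defined by the faces $d_iv$ is a boundary. This proves the claim.

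Since $H^{n+1}(W;N)=0$, we have $c=\delta e$ for a continuous function $e$ on $W_n=\tilde X_n$. From $h^*c=0$ we see that $e$ is a cocycle on $\tilde X$. Since $H^n(\tilde X;N)=0$, we have $e=\delta e'$ for a continuous function $e'$ on $\tilde X_{n-1}=W_{n-1}$. The map $h$ is bijective in degrees $\leq n$, so $e=\delta e'$ holds on $W$ too. Hence $c=0$, a contradiction. By induction on $n$, the fibres are contractible.
\end{proof}

\begin{theorem}\label{comparison}
Let $f:X\to Y$ be a map in $\hSh$. Choose a factorization $f=qi$ into a weak equivalence $i:X\to Z$ and a fibration $q$. The following are equivalent.\\
1) The map $f$ is pro-basic.\\
2) The map $f$ is a tame Kan fibration.\\
3) The map $f$ is a Kan fibration, and $|X_y|\to|Z_y|$ is a weak equivalence for every $y\in Y_0$.
\end{theorem}
\begin{proof}
Lemma \ref{tame} shows that 1) implies 2). Together with Proposition \ref{probasic}, it also shows that $q$ is tame. So 2) implies 3) by Proposition \ref{key}. If 3) holds, the map $g:P\to Z$ of (\ref{path}) has surjective boundary maps. It is pro-basic by Lemma \ref{descent}. By Proposition \ref{probasic}, $qg$ is pro-basic, and so is its retract $f$.
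\end{proof}

\subsection{Fibrant profinite spaces}

Throughout this subsection, $\Ch$ is the class of all finite groups. We call $X$ \emph{metrizable} if every $X_n$ is.

\begin{prop}\label{light}
A metrizable open Kan complex $X$ is fibrant.
\end{prop}
\begin{proof}
Up to isomorphism there are countably many generating fibrations, and a metrizable profinite space has only countably many maps to a given lean one. The dual small object argument therefore uses only countable products. By cocompactness it ends after $\omega$ steps. It yields a trivial cofibration $i:X\to Z$ with $Z$ fibrant and metrizable.

Form $g:P\to Z$ as in (\ref{path}), with $Y=\ast$. It is an open Kan fibration and $P$ is metrizable. By Lemma \ref{tame} and Theorem \ref{comparison}, its boundary maps $b_n:P_n\to M_n$ are surjective. We show that they are open. Let $H$ be the target of the horn map of $g$ for $\Lambda^{n+1}_0$. Restriction to the face opposite to the vertex $0$ gives a map $H\to M_n$, and
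\[
M_{n+1}=H\times_{M_n}P_n .
\]
The composite $P_{n+1}\to M_{n+1}\to H$ is open and $b_{n+1}$ is surjective, so $M_{n+1}\to H$ is open. The map $H\to M_n$ is surjective, since its composite with the horn map is $b_nd_0$. By Lemma \ref{soft}, $b_n$ is open, and hence soft. Now Lemma \ref{retract} shows that $X$ is fibrant.
\end{proof}

\begin{prop}\label{heavy}
Every soft Kan complex $X$ is fibrant.
\end{prop}
\begin{proof}
We may assume that $X$ is nonempty. Using the characteristic functions of all open and closed subsets of all $X_m$, embed $X$ in a product $E^I=\prod_{i\in I}E(m_i)$. For $J\subset I$, let $E^J$ be the partial product, write $e\mapsto e_J$ for the projection, and let $X^J\subset E^J$ be the image of $X$. Each $E^J$ is a soft Kan complex.

For a horn $\Lambda\subset\Delta^n$, let $D^J\subset E^J_n$ be the closed set of simplices whose restriction to $\Lambda$ lies in $X^J$. Since $X_n\to X(\Lambda)$ is soft, there is a continuous retraction
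\[
r=r_\Lambda:D^I\to X_n\qquad\text{with}\qquad r(e)|_\Lambda=e|_\Lambda .
\]
The $i$th coordinate of $r_\Lambda$ takes values in a finite set. So it depends only on the coordinates in some finite set $I(i,\Lambda)\subset I$, which we fix. Call $J$ \emph{admissible} if $I(i,\Lambda)\subset J$ for all $i\in J$ and all horns $\Lambda$. Admissible sets are closed under unions and intersections, and every $i\in I$ lies in a countable admissible set. In what follows, $J$, $K$ and $C$ are admissible.

(a) \emph{The retractions descend to $X^J$.} Let $a\in X(\Lambda)$ and $x\in X_n$ satisfy $a_J=x_J|_\Lambda$. Choose $e\in E^I_n$ extending $a$ with $e_J=x_J$. Then $r(e)$ extends $a$, and $r(e)_J=r(x)_J=x_J$ by admissibility. So $X\to X^J$ is a surjective Kan fibration. It follows that every horn in $X^J$ lifts to $X$, and hence that $D^I\to D^J$ is surjective. Thus $r^J(e_J)=r(e)_J$ defines a continuous retraction $r^J:D^J\to X^J_n$ that preserves the restriction to $\Lambda$. For $J\subset K$ we have $r^K(e)_J=r^J(e_J)$.

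(b) \emph{For $J\subset K$, the map $X^K\to X^J$ is a soft Kan fibration.} Put
\[
H=X^K(\Lambda)\times_{X^J(\Lambda)}X^J_n,\qquad D'=\{e\in D^K: e_J\in X^J_n\}.
\]
The map $D'\to H$ is a base change of the horn map of $E^{K\setminus J}$, so it is soft. By (a), $r^K$ retracts $D'$ onto $X^K_n$ over $H$. So $X^K_n\to H$ is soft. Taking $J=\emptyset$ shows that every $X^K$ is a soft Kan complex.

(c) \emph{If $C$ is countable, then $X^{J\cup C}\to X^J$ is a fibration.} By (b) and Proposition \ref{light}, $X^C$ and $X^{J\cap C}$ are fibrant. By (b) and Lemma \ref{retract}, $X^C\to X^{J\cap C}$ is a fibration. So is its base change
\[
V=X^J\times_{X^{J\cap C}}X^C\to X^J .
\]
We have $X^{J\cup C}\subset V\subset E^{J\cup C}$. Suppose that $v\in V_n$ has a horn in $X^{J\cup C}$. Then $r^{J\cup C}(v)$ has the same $J$- and $C$-coordinates as $v$, so $v$ lies in $X^{J\cup C}$. The inclusion of $X^{J\cup C}$ in $V$ is therefore a Kan fibration, and its image is a closed union of path components of $|V|$. Since $V$ is a soft Kan complex, $\pi_0|V|$ is profinite by Lemma \ref{tame}. The inclusion is thus a base change of a map of constant profinite spaces, and so it is a fibration.

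Finally, cover $I$ by a well-ordered family of countable admissible sets $C_\alpha$, and put $J_\alpha=\bigcup_{\beta<\alpha}C_\beta$. At a limit ordinal $\lambda$ we have $X^{J_\lambda}=\lim_{\alpha<\lambda}X^{J_\alpha}$, by compactness. By (c), $X\to\ast$ is the limit of a continuous tower of fibrations.
\end{proof}

\begin{cor}\label{trivial}
If a soft Kan fibration $g:P\to Z$ has surjective boundary maps, then its boundary maps are soft.
\end{cor}
\begin{proof}
The map $b_n$ is the degree zero part of $g^{\partial\Delta^n\subset\Delta^n}$, which satisfies the same hypotheses as $g$. So it suffices to show that $P_0\to Z_0$ is soft. After base change along $Z_0\to Z$, we may assume that $Z$ is constant. Then $Z$ and $P$ are soft Kan complexes, hence fibrant. The map $g$ is a fibration by Lemma \ref{retract} and a weak equivalence by Lemma \ref{descent}. So its boundary maps are soft by Lemma \ref{leibniz}.
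\end{proof}

\subsection{The fibrations of the model structure}

The statement of Corollary \ref{trivial} does not involve $\Ch$. We can therefore return to an arbitrary class $\Ch$.

\begin{theorem}\label{main}
The model structure of Theorem \ref{bm} is proper, and its fibrations are exactly the tame soft Kan fibrations. Moreover:\\
1) A profinite space $X$ is fibrant if and only if it is a soft Kan complex and all $\pi_n(|X|,x)$, $n\geq1$, are pro-$\Ch$ groups.\\
2) If $Y$ is a Kan complex of type $\Ch$, for instance if $Y$ is fibrant, then $f:X\to Y$ is a fibration if and only if it is a soft Kan fibration whose fibres have pro-$\Ch$ homotopy groups.\\
3) If $X$ is metrizable, ``soft'' may be replaced by ``open'' throughout.\\
For Quick's structure, the conditions on the homotopy groups in 1) and 2) are automatic.
\end{theorem}
\begin{proof}
Every object is cofibrant, so the structure is left proper. It is right proper by Proposition \ref{probasic}. We have seen that fibrations are soft Kan fibrations, and they are tame by Theorem \ref{comparison}.

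Conversely, let $f$ be a tame soft Kan fibration. Factor it as a trivial cofibration $i$ followed by a fibration $q$, and form $g:P\to Z$ as in (\ref{path}). This is a soft Kan fibration. Its boundary maps are surjective by Theorem \ref{comparison}, and hence soft by Corollary \ref{trivial}. By Lemma \ref{retract}, $f$ is a fibration.

Statement 2) and the last sentence now follow from Lemma \ref{tame}, and 1) is the case $Y=\ast$. Statement 3) follows from Lemma \ref{soft}.
\end{proof}

\section{Applications and examples}

\subsection{Inverse limits of finite Kan complexes}

A compact Hausdorff group is an inverse limit of finite groups if and only if it is totally disconnected. Theorem \ref{comparison} for $Y=\ast$, together with Lemma \ref{tame}, gives the analogue for Kan complexes.

\begin{cor}\label{limits}
Let $X$ be a profinite space with fibrant replacement $RX$. The following are equivalent.\\
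1) $X$ is a cofiltered limit of objects of $\Th$.\\
2) $X$ is a Kan complex of type $\Ch$.\\
3) $X$ is a Kan complex and $|X|\to|RX|$ is a weak equivalence.
\end{cor}

The compactness argument in Lemma \ref{tame} shows that 2) also holds for every cofiltered limit of degreewise finite Kan complexes with homotopy groups in $\Ch$. So leanness can be dropped from 1).

From now on $\Ch$ is the class of all finite groups. Every open Kan complex, of any cardinality, then satisfies the conditions of the corollary. Its profinite homotopy groups in the sense of \cite{quick} are its ordinary simplicial homotopy groups.

\begin{cor}
Let $\Gamma$ be a groupoid object in $\hEh$. It is a cofiltered limit of finite groupoids if and only if its orbit space is totally disconnected. Its nerve is fibrant if and only if its source map is soft.
\end{cor}
\begin{proof}
The nerve is a Kan complex. Its fundamental groups are the profinite isotropy groups, and its higher homotopy groups vanish. If the orbit space is totally disconnected, the nerve is a cofiltered limit of lean Kan complexes $K_j$ by Corollary \ref{limits}. By compactness, $\Gamma$ is the limit of the finite fundamental groupoids of the $K_j$. The converse follows from Corollary \ref{limits} applied to nerves. The horn maps of the nerve are the source and target maps in degree one, and are bijective in higher degrees. This gives the last statement.
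\end{proof}

\subsection{Minimality of the weak equivalences}

\begin{cor}
Consider a model structure on $\hSh$ that is simplicial for the function complexes $\hom$ and whose cofibrations are the monomorphisms. Then every weak equivalence in Quick's sense is a weak equivalence in this structure.
\end{cor}
\begin{proof}
Let $Z$ be fibrant in the given structure. For each monomorphism $S\subset T$ in $\hEh$, the map $\hom(T,Z)\to\hom(S,Z)$ is a Kan fibration. This says that $Z$ is a soft Kan complex, so $Z$ is fibrant in Quick's structure. If $w$ is one of Quick's weak equivalences, then $\hom(w,Z)$ is a weak equivalence for all such $Z$. Since all objects are cofibrant, $w$ is a weak equivalence in the given structure.
\end{proof}

\subsection{Example: the conditions cannot be weakened}

Fix $n\geq0$. Let $M=(\Z/2)^{\Z}$, and let $f:X\to S^1=\Delta^1/\partial\Delta^1$ be the mapping torus of the automorphism of $K(M,n)$ given by the shift. The fibre is a product of degreewise finite Kan complexes, so it is a soft Kan complex. Each horn map of $f$ is a finite disjoint union of horn maps of the fibre. Hence $f$ is a soft Kan fibration.

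The systems $\pi_m(f)$ for $m\neq n$ are trivial. The system $\pi_n(f)$, pulled back along the zero section if $n\geq1$, is the system on $S^1$ with fibre $M$ and the shift as monodromy. If it were tame, every continuous function $M\to\Z/2$ would have a finite orbit under the shift. The coordinate functions do not. So \emph{$f$ is not a fibration, and the monodromy condition is needed in every degree}. For $n=0$, the map $f$ is a covering in the sense of \cite[\S2.1]{quick} that is not a limit of finite coverings. The classification of coverings given there should thus be read as a statement about such limits.

This example cannot be avoided by changing the weak equivalences. A model structure is determined by its cofibrations and fibrant objects \cite[Proposition E.1.10]{joyal}. By Theorem \ref{main}, a model structure on $\hSh$ with the monomorphisms as cofibrations and the soft Kan fibrations as fibrations would have to be Quick's. So no such structure exists.

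Without metrizability, softness cannot be replaced by openness. Let $S$ be the one-point compactification of an uncountable discrete set. Then $\cosk_0S$ is an open Kan complex. If its horn map $S\times S\to S$ were soft, then $S\to\ast$ would be soft, and $S$ would be a retract of some $\{0,1\}^I$. This is impossible, since $\{0,1\}^I$ has no uncountable family of disjoint nonempty open sets. So $\cosk_0S$ is not fibrant.

Finally, the ordinary Kan condition alone does not imply the conditions of Corollary \ref{limits}. The \v{C}ech nerve $X$ of a surjection from the Cantor set onto $[0,1]$ is a Kan complex with $\pi_0|X|=[0,1]$. It is therefore not a cofiltered limit of degreewise finite Kan complexes.

\end{document}
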